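\documentclass[11pt]{amsart}
\usepackage[a4paper,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Mscr{\mathscr{M}}
\newcommand\Fscr{\mathscr{F}}
\newcommand\Nscr{\mathscr{N}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\E{\mathrm{e}}
\newcommand\I{\mathrm{i}}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\bf \LARGE An elementary construction of\\[2mm] minimal surfaces with symmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
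\end{center}

\vspace*{0.5cm}

{\small
\noindent {\bf Abstract}
A theorem of Forstneri\v c determines when an open Riemann surface with an action of a finite group $G$ admits a conformal minimal immersion into $\R^n$ that is equivariant for a given orthogonal representation of $G$. Its known proof rests on the Oka principle for sections of ramified maps. We give a short proof using only classical function theory on open Riemann surfaces. The Gauss map is found first, by solving one quadratic equation in meromorphic functions. The periods are then removed by a scalar factor, which is obtained from an integration-free formula and Runge's theorem.

\smallskip
\noindent{\bf Keywords:} minimal surface, equivariant map, null curve, Runge theorem

\noindent{\bf MSC (2020):} Primary 53A10; Secondary 30F30, 32E30

}

\section{Introduction}\label{sec:intro}

Symmetry has guided the search for minimal surfaces since the nineteenth century. It is natural to ask to what extent a group of symmetries and a conformal structure can be prescribed together. For finite groups preserving the orientation of the surface, the answer was found by Forstneri\v c \cite{F}. The purpose of this paper is to give a simpler proof of his theorem.

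Suppose that a finite group $G$ acts on a Riemann surface $X$ and on $\R^n$. We call a map $F:X\to\R^n$ \emph{equivariant} if $F\circ g=gF$ for every $g\in G$, and \emph{nondegenerate} if no affine hyperplane contains its image. The stabiliser of a point $x\in X$ is denoted by $G_x$.

\begin{theorem}[{\cite[Theorem 1.1]{F}, \cite[Theorem 1.1]{AF}}]\label{th:main}
Let $X$ be a connected open Riemann surface with an effective holomorphic action of a finite group $G$, and let $G\to O(n,\R)$, $n\ge 3$, be a representation. Assume that
\begin{itemize}
\item[$(*)$] for each $x\in X$ with $G_x\neq\{1\}$ there is a $G_x$-equivariant conformal linear embedding $T_xX\to\R^n$.
\end{itemize}
Then there is a nondegenerate equivariant conformal minimal immersion $F:X\to\R^n$. It can be taken to be the real part of an equivariant holomorphic null immersion $X\to\C^n$.
\end{theorem}

\begin{remark}\label{rem:hypothesis}
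Condition $(*)$ is necessary, since $dF_x$ is such an embedding. It says that $G_x$ rotates some $2$-plane in $\R^n$ through the same angles as it rotates $T_xX$. This is the hypothesis used in \cite{F}, although the statement there only asks for an effective action by rotations. Alarc\'on and Forstneri\v c \cite{AF} pointed out that the wording must be corrected to $(*)$. For example, no equivariant immersion exists if a generator of $\Z/5$ rotates $\C$ through $2\pi/5$ and $\R^3$ through $4\pi/5$. Remark \ref{rem:branched} says what our proof gives when $(*)$ fails.
\end{remark}

The proof in \cite{F}, which is recalled in \cite[Sect.\ 2]{AF}, treats the Weierstrass data as sections of a ramified holomorphic map from a complex space onto $X/G$. It applies the Oka principle for such sections \cite{F2003}. To control the periods it uses Stein neighbourhoods of sections, dominating sprays, Mergelyan approximation on admissible sets, and the construction of paths in the null quadric with prescribed integrals. We need none of these tools, because we treat the nullity condition and the period condition separately.

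A $\C^n$-valued holomorphic $1$-form $\Phi=(\Phi_1,\ldots,\Phi_n)$ on $X$ is \emph{equivariant} if $g^*\Phi=g\Phi$ for all $g\in G$, \emph{null} if $\sum_j\Phi_j^2=0$, and \emph{full} if its components are linearly independent over $\C$. We use the words null and full in the same sense for meromorphic maps to $\C^n$.

\begin{proposition}\label{prop:form}
Under the hypotheses of Theorem \ref{th:main}, there is a $\C^n$-valued holomorphic $1$-form on $X$ which is equivariant, null, full, and nowhere vanishing.
\end{proposition}

\begin{proposition}\label{prop:multiplier}
Let $X$ and $G$ be as in Theorem \ref{th:main}, without assuming $(*)$. For every full equivariant $\C^n$-valued holomorphic $1$-form $\Phi$ on $X$ there is a $G$-invariant holomorphic function $f$ on $X$, without zeros, such that $f\Phi$ is exact.
\end{proposition}

The theorem follows by integrating $f\Phi$ and averaging over $G$.

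Proposition \ref{prop:form} is proved in Section \ref{sec:form}, by algebra over the field of meromorphic functions on $X/G$. The equivariant null maps form a quadric over this field. We find one point on the quadric, and stereographic projection from that point gives others with the required behaviour at the fixed points. The first step is a special case of M.~Artin's theorem that this field has cohomological dimension one (see \cite[Proposition 3.7]{Gur} and \cite[Proposition A.6]{BW}); we include a direct proof. The second is the classical argument for weak approximation on quadrics.

Proposition \ref{prop:multiplier} is proved in Sections \ref{sec:mainlemma} and \ref{sec:proof}. For the trivial group it is due to Alarc\'on, Forstneri\v c and L\'opez \cite[Theorem 1.5]{AFL}, and its scalar prototype is the theorem of Gunning and Narasimhan \cite{GN}. We do not use these results, but we take from them the idea of a multiplier and the correction of small period errors by the inverse function theorem. Our way of extending a multiplier to a larger domain is different. If zeros are allowed, the problem is linear, and its solutions are the values of a differential operator. This is Lagrange's description of integrating factors by the adjoint equation; for null curves in $\C^3$ it amounts to Weierstrass's integration-free formula (see \cite[Appendix]{KUY}). Hence Runge's theorem extends the multiplier at once, whatever topology is added. We then remove its zeros by cutting slits to the boundary.

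Our subject is the existence theorem. We do not reprove the further results of \cite{F} on Mergelyan approximation, interpolation, ends of finite total curvature, and infinite groups.

\section{Preliminaries}\label{sec:prelim}

We write $\Oscr$ and $\Mscr$ for the sheaves of holomorphic and meromorphic functions, and $\Oscr^*$, $\Mscr^*$ for their sheaves of units. An open subset $U$ of a connected open Riemann surface $R$ is \emph{Runge} if $R\setminus U$ has no compact component. We shall use the following textbook facts (see \cite[\S\S 25--26]{Forster} for the function theory).

\begin{itemize}
\item[(R)] If $U\subset R$ is Runge, then $\Oscr(R)$ is dense in $\Oscr(U)$ for locally uniform convergence.
\item[(W)] There are meromorphic functions on $R$ with any given divisor (Weierstrass), and with any given principal parts on a closed discrete set and no other poles (Mittag-Leffler). Hence $R$ carries a holomorphic $1$-form without zeros, and finite jets of a holomorphic function can be prescribed on a closed discrete set.
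\item[(C)] For $q\geq1$ we have $H^q(R,\Oscr)=0$ and $H^{q+1}(R,\Z)=0$.
\end{itemize}

By (C) and the exponential sequence, $\Oscr^*(R)\to H^1(R,\Z)$ is surjective; that is, every continuous map $R\to\C^*$ is homotopic to a holomorphic one. The same sequence gives $H^q(R,\Oscr^*)=0$ for $q\ge1$. As the sheaf of divisors $\Mscr^*/\Oscr^*$ is soft, it follows that
\begin{equation}\label{eq:acyclic}
	H^1(R,\Mscr^*)=H^2(R,\Mscr^*)=0.
\end{equation}

Let $X$ and $G$ be as in Theorem \ref{th:main}. The quotient $Y=X/G$ is a connected open Riemann surface, and $\pi:X\to Y$ is a finite branched covering. Its set of branch values $B\subset Y$ is closed and discrete. We identify functions on $Y$ with invariant functions on $X$. For $x\in X$ and $g\in G_x$ put $\chi_x(g)=dg_x\in\C^*$. The character $\chi_x$ maps $G_x$ isomorphically onto the group of $k$-th roots of unity, where $k=|G_x|$. There is a local coordinate $z$ centred at $x$ with $z\circ g=\chi_x(g)z$ for $g\in G_x$, and $z^k$ is a coordinate on $Y$ (see \cite[Sect.\ III.3]{Miranda}). Expansions at $x$ always refer to such a coordinate.

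The bilinear form $u\cdot v=\sum_j u_jv_j$ on $\C^n$ is $G$-invariant, and a vector $v$ is \emph{null} if $v\cdot v=0$. The conformal linear embeddings $\C\to\R^n$ are the maps $\zeta\mapsto\Re(\zeta v)$ with $v\neq0$ null. So $(*)$ says that for every $x\in X$ there is a null vector $v_x\ne0$ with
\begin{equation}\label{eq:eigen}
	gv_x=\chi_x(g)\,v_x\quad\text{for all } g\in G_x.
\end{equation}
If $G_x$ is trivial, \eqref{eq:eigen} holds for any vector.

For a map $u:X\to\C^n$, the \emph{average}
\begin{equation}\label{eq:average}
	\frac1{|G|}\sum_{g\in G} g^{-1}(u\circ g)
\end{equation}
is equivariant.

\section{Constructing an equivariant null $1$-form}\label{sec:form}

Let $V$ be the set of equivariant meromorphic maps $X\to\C^n$. It is a vector space over the field $\Mscr(Y)$, and $u\cdot w\in\Mscr(Y)$ for $u,w\in V$. If $\psi\in V$ has the expansion $z^m(v+O(z))$ at $x$, with $v\ne0$, we call $m$ the \emph{order} and $\C v$ the \emph{direction} of $\psi$ at $x$. The same terms apply to $1$-forms.

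\begin{lemma}\label{lem:directions}
Let $A\subset X$ be a closed discrete set meeting each orbit at most once. For each $a\in A$ let $v_a\in\C^n\setminus\{0\}$ satisfy \eqref{eq:eigen}.
\begin{enumerate}[\rm (a)]
\item Given integers $N_a\geq2$, there is $w\in V$ with $w=zv_a+O(z^{N_a})$ at each $a\in A$.
\item Suppose that the vectors $v_a$ are null, and that $e\in V$ is null and satisfies $v_a\cdot e\not\equiv0$ for all $a\in A$. Then there is a null $\psi\in V$ with direction $\C v_a$ at each $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The germ $zv_a$ is $G_a$-equivariant, so it extends to an equivariant germ along the orbit $Ga$. By (W) there is a holomorphic map $X\to\C^n$ which agrees with these germs to the required orders. Take its average \eqref{eq:average}.

(b) Take $w$ from (a) and set
\[
	\psi=2(w\cdot e)\,w-(w\cdot w)\,e\in V.
\]
Expanding $\psi\cdot\psi$ and using $e\cdot e=0$ gives $\psi\cdot\psi=0$. Let $m_a$ be the order of $e$ at $a$. Since $v_a\cdot v_a=0$, we have
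\[
	\psi=2z^2(v_a\cdot e)\,v_a+O(z^{N_a+1+m_a})\quad\text{at } a.
\]
The first term is not identically zero and does not depend on $N_a$. It therefore determines the direction of $\psi$ at $a$ if $N_a$ is chosen large enough.
\end{proof}

The next lemma will provide a centre $e$ for this stereographic projection.

\begin{lemma}\label{lem:conic}
For any nonzero $\alpha,\beta\in\Mscr(Y)$ there are $s,t\in\Mscr(Y)$ with $s^2-\alpha t^2=\beta$.
\end{lemma}

\begin{proof}
If $\alpha$ is a square, solve $s+t\sqrt\alpha=\beta$ and $s-t\sqrt\alpha=1$. Otherwise, the Riemann surface of $\sqrt\alpha$ is a connected open surface $Z$ with a two-sheeted branched covering $p:Z\to Y$. Let $\sigma$ be its involution. Every $u\in\Mscr(Z)$ has the form $s+t\sqrt\alpha$ with $s,t\in\Mscr(Y)$, and its norm $N(u)=u\,\sigma^*u$ equals $s^2-\alpha t^2$. We must show that $\beta$ is a norm.

Put $\Fscr=p_*\Mscr_Z^*$ and $\delta(u)=u/\sigma^*u$, and let $\Nscr\subset\Fscr$ be the kernel of $N$. We have exact sequences of sheaves on $Y$:
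\[
	1\to\Nscr\to\Fscr\xrightarrow{\ N\ }\Mscr_Y^*\to1,
	\qquad
	1\to\Mscr_Y^*\to\Fscr\xrightarrow{\ \delta\ }\Nscr\to1.
\]
Only the surjectivity of $N$ and $\delta$ on stalks needs checking. Over an unbranched point, $N(u,1)=u$ and $\delta(u,1)=(u,1/u)$. At a branch point choose coordinates with $p(\zeta)=\zeta^2$. A nonzero meromorphic germ on $Y$ can be written as $\zeta^{2m}c^2$ with $c$ a germ on $Y$, and this is $N((\I\zeta)^mc)$. If $N(u)=1$, then $u=\delta(1+u)$ unless $u\equiv-1$, in which case $u=\delta(\zeta)$.

The group $H^1(Y,\Fscr)$ injects into $H^1(Z,\Mscr_Z^*)$. So \eqref{eq:acyclic} gives $H^1(Y,\Fscr)=0$ and $H^2(Y,\Mscr_Y^*)=0$, and the second sequence yields $H^1(Y,\Nscr)=0$. By the first sequence, $N$ is surjective on global sections.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:form}]
\emph{Step 1: a nonzero null element of $V$.}
Apply Lemma \ref{lem:directions}(a) at one point with trivial stabiliser, letting $v_a$ run through a basis of $\C^n$. The resulting $n$ maps have determinant $\not\equiv0$, so $\dim V\ge n\ge3$. Diagonalising the bilinear form on a three-dimensional subspace gives linearly independent, pairwise orthogonal $e_1,e_2,e_3\in V$. Put $c_j=e_j\cdot e_j$. If some $c_j$ is zero, take $e=e_j$. Otherwise, Lemma \ref{lem:conic} gives $s,t\in\Mscr(Y)$ with $c_1s^2+c_2t^2+c_3=0$, and we take $e=se_1+te_2+e_3$. In both cases $e$ is null and nonzero.

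\smallskip\noindent\emph{Step 2: prescribing directions.}
The vectors $v$ with $v\cdot e\equiv0$ form a proper subspace of $\C^n$. Since $n\ge3$, the null cone is irreducible and spans $\C^n$, so it is not contained in a union of two hyperplanes. Hence there is a basis of $\C^n$ consisting of null vectors $v$ with $v\cdot e\not\equiv0$. Assign these vectors to $n$ points with trivial stabilisers lying in distinct orbits. Lemma \ref{lem:directions}(b) gives a null $e'\in V$ with these directions. They span $\C^n$, so $e'$ is full; that is, $v\cdot e'\not\equiv0$ for every $v\ne0$.

Now add to these $n$ points one point $a$ from each orbit with nontrivial stabilisers, together with a null vector $v_a\neq0$ satisfying \eqref{eq:eigen}. Apply Lemma \ref{lem:directions}(b) again, with $e'$ in place of $e$. We obtain a full null $\psi\in V$ with direction $\C v_a$ at each of these points.

\smallskip\noindent\emph{Step 3: removing zeros and poles.}
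Let $\omega\not\equiv0$ be a holomorphic $1$-form on $Y$. The meromorphic $1$-form $\Psi=\psi\,\pi^*\omega$ is equivariant, null and full. Its order $m(x)$ is constant on orbits. At a point $a\in A$, write $\Psi=z^{m}(cv_a+O(z))\,dz$ with $m=m(a)$ and $c\ne0$. For $g\in G_a$, comparing the leading coefficients in $g^*\Psi=g\Psi$ gives $\chi_a(g)^{m+1}=\chi_a(g)$. Thus $|G_a|$ divides $m(a)$. It follows that $\pi(x)\mapsto m(x)/|G_x|$ is a divisor on $Y$, and by (W) it is the divisor of some $h\in\Mscr(Y)$. As a function on $X$, $h$ has order $m(x)$ at every point $x$. So $\Phi=\Psi/h$ has the required properties.
\end{proof}

\section{The main lemma}\label{sec:mainlemma}

In this section $\Phi$ is as in Proposition \ref{prop:multiplier}. We begin with an approximation result which allows zeros and does not involve the group.

\begin{lemma}\label{lem:linear}
Let $U\subset X$ be a Runge open set, and let $f\in\Oscr(U)$ be such that $f\Phi$ is exact on $U$. Then $f$ is a locally uniform limit on $U$ of functions $f_\nu\in\Oscr(X)$ such that $f_\nu\Phi$ is exact on $X$.
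\end{lemma}

\begin{proof}
Fix a holomorphic $1$-form $\theta$ on $X$ without zeros, and write $u'=du/\theta$ and $\phi=\Phi/\theta$. Since $\Phi$ is full, the Wronskian $W=\det(\phi,\phi',\ldots,\phi^{(n-1)})$ is not identically zero. By Cramer's rule,
\[
	\phi^{(n)}=\sum_{j=0}^{n-1}a_j\phi^{(j)}\quad\text{with } Wa_j\in\Oscr(X),
\]
and every meromorphic map $H$ from an open subset of $X$ to $\C^n$ is uniquely of the form $H=\sum_{j=0}^{n-1}u_j\phi^{(j)}$ with meromorphic $u_j$. Differentiation shows that $H'=f\phi$ holds if and only if
\begin{equation}\label{eq:recursion}
	u_{j-1}=-u_j'-a_ju_{n-1}\quad(1\le j\le n-1),\qquad f=u_0'+a_0u_{n-1}.
\end{equation}
So $u_{n-1}$ is arbitrary, and it determines the other $u_j$ and $f$. Write $u_{n-1}=W^nv$. Each step of the recursion costs at most one factor $W$. More precisely, descending induction on $j$ gives $u_j=W^{j+1}L_jv$, and finally $f=Lv$, where $L_j$ and $L$ are linear differential operators with \emph{holomorphic} coefficients on $X$. Therefore, $f\Phi$ has a meromorphic primitive if and only if $f=Lv$ for some meromorphic function $v$.

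For the given $f$ we thus have $f=Lv$ on $U$. Since the primitive of $f\Phi$ is holomorphic, the poles of $v$ lie in the closed discrete set $\{W=0\}\subset X$. By (W) there is $q\in\Mscr(X)$, with no poles outside $U$, such that $v-q\in\Oscr(U)$. By (R) there are $r_\nu\in\Oscr(X)$ converging to $v-q$ on $U$. Put $f_\nu=L(q+r_\nu)$. This function is holomorphic at every point of $X\setminus U$. On $U$ it equals $f+L(r_\nu-(v-q))$, which is holomorphic and converges to $f$. Finally, $f_\nu\Phi$ has a meromorphic primitive on $X$, and this primitive has no poles because $f_\nu\Phi$ has none.
\end{proof}

Let us call $f\in\Oscr(U)$ a \emph{multiplier} on an open set $U\subset Y$ if $f\Phi$ is exact on $\pi^{-1}(U)$.

\begin{lemma}\label{lem:main}
Let $D\Subset M\Subset Y$ be connected, smoothly bounded Runge domains whose boundaries avoid $B$. Every multiplier $f$ on $D$ without zeros can be approximated, uniformly on compact subsets of $D$, by multipliers on $M$ without zeros.
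\end{lemma}

\begin{proof}
Let $K$ be the union of the finite set $B\cap M$ and a compact domain obtained from $D$ by removing a thin collar. Since $D$ is Runge, no component of $Y\setminus K$ is relatively compact. It suffices to approximate $f$ on $K\cap D$ for every such $K$.

\smallskip\noindent\emph{Step 1: extension with zeros.}
Let $U$ be the union of $D$ and small discs around the points of $(B\cap M)\setminus D$, all with disjoint closures. Set $f=1$ on these discs. Their preimages in $X$ are unions of discs, so $f$ is a multiplier on $U$. The set $U$ is Runge in $Y$. The set $\pi^{-1}(U)$ is Runge in $X$, because $\pi$ maps each component of its complement onto a component of $Y\setminus U$. Lemma \ref{lem:linear} gives $f_\nu\in\Oscr(X)$ converging to $f$ on $\pi^{-1}(U)$, with $f_\nu\Phi$ exact. For $g\in G$, the form $(f_\nu\circ g)\Phi=g^{-1}g^*(f_\nu\Phi)$ is exact too. Hence the functions $|G|^{-1}\sum_g f_\nu\circ g$ are multipliers on $Y$, and they converge to $f$ on $U$. We may therefore assume that $f$ is a multiplier on all of $Y$ with no zeros on $K$.

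\smallskip\noindent\emph{Step 2: cutting out the zeros.}
The function $f$ has finitely many zeros in $M$. Each lies in a component of $Y\setminus K$, and this component is not contained in $\overline M$. So we can join the zeros to $bM$ by pairwise disjoint smooth arcs in $\overline M\setminus K$, each meeting $bM$ transversely and only at its endpoint. (Choose them one at a time; a slit from the boundary does not disconnect a surface.) Let $\Omega\supset K$ be the complement of these slits in $M$. Then $\Omega$ is Runge in $M$, and $f$ has no zeros on $\Omega$. The slits avoid $B$, so they lift to disjoint slits in the bordered surface $\pi^{-1}(\overline M)$. Hence both inclusions
\[
	\Omega\hookrightarrow M,\qquad \pi^{-1}(\Omega)\hookrightarrow\pi^{-1}(M)
\]
are homotopy equivalences.

By the first equivalence and Section \ref{sec:prelim}, the map $f:\Omega\to\C^*$ is homotopic to the restriction of some $h\in\Oscr^*(M)$. Thus $f=h\,\E^{w}$ with $w\in\Oscr(\Omega)$. By (R), choose $w_\nu\in\Oscr(M)$ converging to $w$ on $\Omega$. The functions $h\,\E^{w_\nu}$ have no zeros on $M$ and converge to $f$ on $\Omega$.

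\smallskip\noindent\emph{Step 3: correcting the periods.}
By the second equivalence, there are loops $\gamma_1,\ldots,\gamma_l$ in $\pi^{-1}(\Omega)$ which generate $H_1(\pi^{-1}(M),\Z)$. Consider the continuous linear map
\[
	\Pcal:\Oscr(\Omega)\to(\C^n)^l,\qquad
	\Pcal(u)=\Big(\int_{\gamma_i}u\,\Phi\Big)_{i=1}^{l},
\]
and let $E$ be its image. We have $\Pcal(f)=0$, and $u\in\Oscr(M)$ is a multiplier on $M$ if and only if $\Pcal(u)=0$. As $f$ has no zeros on $\Omega$, the subspace $f\Oscr(M)$ is dense in $\Oscr(\Omega)$ by (R). Its image under $\Pcal$ is then a dense subspace of the finite-dimensional space $E$, so it equals $E$. Choose $b_1,\ldots,b_d\in\Oscr(M)$ such that the vectors $\Pcal(fb_j)$ form a basis of $E$. For $t\in\C^d$ put $b_t=\sum_j t_jb_j$, and define holomorphic maps $\C^d\to E$ by
\[
	\Theta(t)=\Pcal\big(f\,\E^{b_t}\big),\qquad
	\Theta_\nu(t)=\Pcal\big(h\,\E^{w_\nu+b_t}\big).
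\]
Then $\Theta(0)=0$, the differential $d\Theta_0$ is an isomorphism, and $\Theta_\nu\to\Theta$ locally uniformly. By the inverse function theorem, $\Theta_\nu$ has a zero $t(\nu)$ for all large $\nu$, with $t(\nu)\to0$. The functions $h\,\E^{w_\nu+b_{t(\nu)}}$ are multipliers on $M$ without zeros, and they converge to $f$ uniformly on $K$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:multiplier}]
Exhaust $Y$ by connected, smoothly bounded Runge domains $D_0\Subset D_1\Subset\cdots$ whose boundaries avoid $B$, with $D_1$ a small disc disjoint from $B$. The constant $f_1=1$ is a multiplier on $D_1$. Lemma \ref{lem:main} inductively gives multipliers $f_j$ on $D_j$, without zeros, such that
\[
	|f_{j+1}/f_j-1|<2^{-j}\quad\text{on }\overline D_{j-1},\qquad j\ge1.
\]
By the convergence test for infinite products, $f_j$ converges locally uniformly on $Y$ to a holomorphic function $f$ without zeros. For any loop $\gamma$ in $X$ we have $\int_\gamma f_j\Phi=0$ for all large $j$. Hence $\int_\gamma f\Phi=0$, and $f\Phi$ is exact.
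\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\Phi$ from Proposition \ref{prop:form} and $f$ from Proposition \ref{prop:multiplier}. Let $H$ be the average \eqref{eq:average} of a primitive of $f\Phi$. Then $H$ is equivariant, and $dH=f\Phi$ because $f\Phi$ is equivariant. This form is null and has no zeros, so $H$ is a holomorphic null immersion. Its real part $F=\Re H$ is therefore a conformal harmonic immersion, that is, a conformal minimal immersion. It is equivariant because $G$ acts by real matrices. If $c\cdot F$ is constant for some $c\in\R^n$, then $c\cdot f\Phi=2\partial(c\cdot F)=0$, and $c=0$ since $\Phi$ is full. So $F$ is nondegenerate.
\end{proof}

\begin{remark}[Null curves]\label{rem:null}
The construction of $H$ uses only that $G$ acts on $\C^n$ through $O(n,\C)$ and that there are nonzero null vectors satisfying \eqref{eq:eigen}. Thus it also proves the existence theorem for equivariant null curves, \cite[Theorem 5.3]{F}.
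\end{remark}

\begin{remark}[Branch points]\label{rem:branched}
Suppose that $(*)$ is not assumed. In Step 2 of the proof of Proposition \ref{prop:form}, omit the orbits on which it fails, and in Step 3 use the divisor $\pi(x)\mapsto\lfloor m(x)/|G_x|\rfloor$. Then $\Phi$ is holomorphic and can vanish only on the omitted orbits. Proposition \ref{prop:multiplier} allows such zeros. We obtain a nondegenerate equivariant conformal harmonic map $X\to\R^n$ which is branched exactly at the points where $(*)$ fails. In particular, this covers the hypothesis as originally worded in \cite{F}, for which a branched version is stated in \cite{AF}.
\end{remark}

\end{document}
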